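\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\VZ}{\mathcal{V\!Z}}
\newcommand{\tC}{\widetilde C}
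\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Hyperelliptic and trigonal stable maps]{Moduli of hyperelliptic and trigonal stable maps {\it \&} logarithmic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct modular desingularizations, with normal crossings boundary, of the spaces of hyperelliptic and trigonal maps to projective space, in every genus and every degree. In the hyperelliptic case the target may also be any compact Hermitian symmetric space, or the flag threefold. For these targets we obtain a modular desingularization of every component of the genus $2$ Kontsevich space whose general member has smooth domain. In genus $4$, and in genus $3$ with a marked point, we obtain smooth and proper moduli spaces that dominate the main component of the space of stable maps to projective space with degree $2$. All of these spaces parametrize equivariant logarithmic maps to a compactified space of pairs or triples of points.
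\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ranganathan, Santos-Parker, and Wise desingularized the main component of $\Mbar_{1,n}(\PP^r,d)$ by a logarithmic moduli problem \cite[Theorem~A]{RSW}. This paper constructs modular desingularizations for all curves of gonality at most three, and for a wider class of targets. We work over $\CC$. There are two groups of results.

\medskip\noindent
{\bf I. Hyperelliptic and trigonal curves.} In every genus, we desingularize the closures in the Kontsevich space of all irreducible components of the hyperelliptic and trigonal loci.

\medskip\noindent
{\bf II. The Kontsevich space in genus $2$, $3$, and $4$.} In these genera the general curve has gonality at most three, so the construction applies to the Kontsevich space itself.

\subsection{Stable maps beyond genus $1$}
For $d>2g-2$ the stack $\cM_{g,n}(\PP^r,d)$ of maps from smooth curves is smooth and irreducible, and its closure in $\Mbar_{g,n}(\PP^r,d)$ is the \textbf{main component}. A resolution of it exists by Hironaka's theorem. The problem is to find one that is itself a moduli space. In \cite{RSW}, and in the genus $2$ construction of Battistella and Carocci \cite{BC}, this is done by replacing the source with a Gorenstein curve on which the map is unobstructed. The singularities involved grow more complicated with the genus.

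We modify the target instead. If $C$ is a degree $k$ cover of a rational curve, a map $C\to Y$ is a rational family of $k$-tuples of points of $Y$. For $k\le3$ we compactify the space of such tuples so that all logarithmic degenerations of the family are unobstructed. The compactification does not depend on the genus or on the degree.

\subsection{Modular desingularization}
Let $Y$ be a projective variety, homogeneous under a connected reductive group $G$. We consider two cases.
\begin{enumerate}
\item[(a)] $k=2$, and $Y$ is a compact Hermitian symmetric space or the variety of full flags in $\CC^3$.
\item[(b)] $k=3$, and $Y=\PP^r$ with $r\geq 1$ and $G=\GL_{r+1}$.
\end{enumerate}
Case (a) includes projective spaces, Grassmannians, quadrics, Lagrangian Grassmannians, spinor varieties, and their products.

Fix $g\ge1$ and $n\geq 0$ with $2g-2+n>0$. Let $\cH$ be a Hurwitz stack of $n$-marked genus $g$ covers of a rational curve, of degree $k$, with monodromy group $S_k$ and any prescribed ramification (Section~\ref{sec:hurwitz}). Put
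\[
\cH(Y,\beta)=\cH\times_{\cM_{g,n}}\cM_{g,n}(Y,\beta).
\]
This stack may be singular and reducible. Irreducible components are always given their reduced structure. To each of the finitely many $S_k$-stable $G$-orbits $O\subset Y^k$ we attach, in Section~\ref{sec:targets}, a simple normal crossings compactification $X_O$ that maps to $Y^k$.

\begin{mainthm}\label{thm:A}
In cases {\rm(a)} and {\rm(b)}, let $\VZ_n(X_O)$ be the stack of minimal families of the following data:
\begin{enumerate}
\item a stable logarithmic map $F:\tC\to X_O$;
\item an action of $S_k$ on $\tC$, with quotient of genus $0$, for which $F$ is equivariant;
\item $n$ distinct points of $C=\tC/S_{k-1}$ lying under markings of $\tC$;
\end{enumerate}
subject to the condition that the tropicalization be aligned (Section~\ref{sec:aligned}). Then $\VZ_n(X_O)$ is a smooth Deligne--Mumford stack with normal crossings boundary, and its connected components are proper.

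For all $\cH$ and $\beta$, every irreducible component $M$ of $\cH(Y,\beta)$ is birational to a connected component $\VZ(M)$ of some $\VZ_n(X_O)$, and forgetting the cover extends to a morphism
\[
\VZ(M)\to\Mbar_{g,n}(Y,\beta).
\]
\end{mainthm}

If $k=2$ and $g\ge2$, or $k=3$ and $g\ge5$, the cover is determined by its source. In those cases $\VZ(M)$ desingularizes the closure of $M$ in the Kontsevich space. If $g=1$, $k=2$, and the first marking is a ramification point, then $\cH$ is open in $\cM_{1,n}$. For $n\geq1$ the theorem therefore includes a modular desingularization of the space treated in \cite{RSW}, by a different model.

\subsection{Genus $2$, $3$, and $4$}

\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $Y$ be as in {\rm(a)}. For all $n$ and $\beta$, every irreducible component of $\Mbar_{2,n}(Y,\beta)$ that meets $\cM_{2,n}(Y,\beta)$ receives a birational morphism from one of the smooth proper stacks $\VZ(M)$.
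\item Let $g\in\{3,4\}$ and $d>2g-2$. A finite disjoint union of stacks $\VZ(M)$ maps generically finitely onto the main component of $\Mbar_{g,n}(\PP^r,d)$. The degree is $2$, except that it is $24$ when $(g,n)=(3,0)$.
\end{enumerate}
\end{mainthm}

\subsection{Normal crossings compactifications}
The stack $\VZ(M)$ may modify some loci of maps from smooth curves. In large degree this can be avoided.

\begin{mainthm}\label{thm:C}
Let $k\in\{2,3\}$, let $\cH$ parametrize simply branched covers, and let $r\ge1$ and $d\ge2g+k-1$. Then $\cH(\PP^r,d)$ is the complement of a normal crossings divisor in a smooth and proper Deligne--Mumford stack that maps to $\Mbar_{g,n}(\PP^r,d)$. This stack parametrizes the data of Theorem~\ref{thm:A} for a nondegenerate map to a projective space of dimension $d-g$, together with a linear projection to $\PP^r$ whose center misses the curve.
\end{mainthm}

One would most like a birational model of this kind for the whole main component in every genus, and we do not obtain that. In genus $3$ and $4$ our construction needs the choice of a trigonal pencil, which accounts for the degrees in Theorem~\ref{thm:B}. For $g\ge5$ the general curve has gonality at least four, where our vanishing argument does not apply; see Section~\ref{sec:strategy}.

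\subsection{Previous work}
The genus $1$ desingularization is due to Vakil and Zinger \cite{VZ}. It was revisited by Hu and Li \cite{HL} and given logarithmic forms in \cite{Kim,RSW}, and Zheng studied products of projective spaces \cite{Zheng}. In genus $2$, with target $\PP^r$, there are the resolutions of Hu--Li--Niu \cite{HLN}, Hu--Niu \cite{HN}, and Battistella--Carocci \cite{BC}. The last of these already builds the hyperelliptic cover into the moduli problem. Theorem~\ref{thm:A} extends the existence of a modular desingularization from genus $2$ to hyperelliptic curves of any genus, to trigonal curves, and to the targets in (a). In arbitrary genus, Cobos Rabano, Mann, Manolache, and Picciotto \cite{CMMP} modify the main component so that it becomes smooth over a blowup of the Picard stack. That blowup need not be smooth, and it has no known modular description.

The idea of regarding hyperelliptic plane curves as rational curves in $\operatorname{Hilb}^2\PP^2$ is Graber's \cite{Graber}, and Wise developed its orbifold version \cite{Wise}. Their compactifications have excess components coming from the diagonal. It is well known that genus $0$ logarithmic maps are unobstructed when the logarithmic tangent bundle is globally generated; see Chen and Zhu \cite{CZ} for such moduli spaces with wonderful targets. For Hermitian symmetric $Y$ our proof combines these two ideas, using curves with a group action as in \cite{ACV}.

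The trigonal case and the flag threefold require a further argument, because $G$ does not generate the logarithmic tangent bundle of our space of triples. That space is a blowup of a Fulton--MacPherson space \cite{FM}. The remaining obstructions are removed by deforming the source, a mechanism familiar from the smoothness of spaces of pencils \cite{ArbCor}.

\subsection{User's guide}
The targets $X_O$ are constructed in Section~\ref{sec:targets}, where the main calculation is Proposition~\ref{prop:triples}. The vanishing of obstructions is Lemma~\ref{lem:vanishing}, and the smoothness of the moduli spaces is Theorem~\ref{thm:smooth}. Section~\ref{sec:comparison} deduces Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C}.

\section{Preliminaries}

Throughout, $\Gamma=S_k$, and $\Gamma_1\simeq S_{k-1}$ is the stabilizer of $1$. Logarithmic structures and logarithmic fiber products are fine and saturated. The \textbf{interior} of a logarithmic stack is the open substack on which the logarithmic structure is trivial, and the \textbf{boundary} is its complement. We write $\Theta$ for logarithmic tangent bundles, taken relative to the base in the case of a logarithmic curve.

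\subsection{Hurwitz stacks}\label{sec:hurwitz}
A point of $\cH$ consists of a degree $k$ map $\psi:C\to T$ with monodromy group $\Gamma$, where $C$ and $T$ are smooth connected proper curves of genus $g$ and $0$, and of points $x_1,\dots,x_n\in C$ in distinct fibers. Each $x_i$ either lies in an unramified fiber or is a ramification point of prescribed index. The number of ramification points of each index is fixed, and families are required to have constant ramification type. Let $B\subset T$ be the union of the branch points and the points $\psi(x_i)$. Since $g\ge1$, we have $|B|\ge3$.

The orderings of the fibers of $\psi$ form a $\Gamma$-torsor over $T\smallsetminus B$. Its smooth completion $\tC$, the Galois closure of $\psi$, is connected and satisfies $\tC/\Gamma=T$ and $\tC/\Gamma_1=C$. This construction works in families and identifies $\cH$ with a stack of smooth curves with $\Gamma$-action; see \cite{ACV}. Maps $f:C\to Y$ correspond bijectively to $\Gamma$-equivariant maps
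\[
\Phi:\tC\to Y^k,
\]
and $f$ is recovered from the first coordinate of $\Phi$.

\subsection{Stable logarithmic maps}\label{sec:logmaps}
Let $X$ be a smooth projective variety, with the logarithmic structure of a simple normal crossings divisor $D$. Let $\cM(X)$ be the stack over logarithmic schemes of stable logarithmic maps to $X$, with connected source and unordered markings.

\begin{theorem}[\cite{AC,GS}]\label{thm:GS}
The stack $\cM(X)$ is represented by a Deligne--Mumford stack with logarithmic structure, locally of finite type, whose connected components are proper.
\end{theorem}

The references order the markings, and our version is the quotient by the symmetric groups. The underlying stack of such a representing object parametrizes the \textbf{minimal} families. Contact orders at the markings are locally constant. At an interior point the curve is smooth, and $F^{-1}(D)$ is the set of markings with nonzero contact order. Conversely, a map to $X$ from a family of smooth marked curves over a smooth base is logarithmic as soon as $F^{-1}(D)$ is supported on the markings.

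\subsection{Alignments}\label{sec:aligned}
Let $\cE$ be a logarithmic Deligne--Mumford stack, locally of finite type. At a geometric point $x$, let $Q_x$ be the characteristic monoid and let $\sigma_x=\Hom(Q_x,\RR_{\ge0})$. In our application, $\sigma_x$ is a cone of $\Gamma$-invariant tropical maps. For a nonzero face $\tau\subset\sigma_x$, let $b_\tau\in\Hom(Q_x,\NN)$ be the sum of the primitive generators of the rays of $\tau$.

\begin{definition}
A logarithmic morphism $S\to\cE$ is \textbf{aligned} if, for every geometric point $s$ of $S$ with image $x$, the homomorphism $Q_x\to\overline M_{S,s}$ has the form
\begin{equation}\label{eq:aligned}
q\mapsto\sum_i b_{\tau_i}(q)\,\delta_i
\end{equation}
for some chain of nonzero faces $\tau_1\subsetneq\dots\subsetneq\tau_m$ of $\sigma_x$ and some $\delta_i\in\overline M_{S,s}$. We write $\cE^{\rm al}$ for the subfunctor of aligned morphisms.
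\end{definition}

When $Q_x$ is free, the condition says that the images of its generators are totally ordered. It plays the part of the radial alignments of \cite{RSW}. The next statement is the standard barycentric subdivision, in its stacky form.

\begin{proposition}\label{prop:aligned}
The functor $\cE^{\rm al}$ is represented by a Deligne--Mumford stack with locally free logarithmic structure. It is proper and logarithmically \'etale over $\cE$ and has the same interior. If $\cE$ is logarithmically smooth, then $\cE^{\rm al}$ is smooth and its boundary is a normal crossings divisor.
\end{proposition}

\begin{proof}
The assertions are \'etale local, so we may assume that there is a strict map $\cE\to\Spec\CC[Q]$ with $Q$ sharp. Let $\sigma$ be the cone dual to $Q$, and let $m$ be its dimension. The chains of faces of $\sigma$ index the cones of a simplicial subdivision, whose rays are marked by the vectors $b_\tau$. This stacky fan defines a smooth toric Deligne--Mumford stack $\mathcal X$ \cite{BCS}. It is proper and logarithmically \'etale over $\Spec\CC[Q]$ and has the same dense torus.

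Each maximal chain gives an open chart $[\A^m/K]$ of $\mathcal X$, with $K$ finite. Lifting a logarithmic map $S\to\Spec\CC[Q]$ to this chart amounts to factoring $Q\to H^0(S,\overline M_S)$ through $(b_{\tau_i}):Q\to\NN^m$ \cite[Proposition~5.17]{Olsson}. Such a factorization is an expression of the form \eqref{eq:aligned}. The homomorphisms $\overline M_{S,s}\to\NN$ separate elements, and each of them gives a point of the face $\sigma_x$ of $\sigma$. Testing against them shows that the nonzero $\delta_i$ and their faces $\tau_i$ are unique, and that these faces lie in $\sigma_x$. Hence $\cE^{\rm al}$ is the pullback of $\mathcal X$. Finally, a logarithmically smooth stack with locally free logarithmic structure is smooth with normal crossings boundary.
\end{proof}

\section{Compactified pairs {\it \&} triples of points}\label{sec:targets}

\subsection{The intuition {\it \&} strategy}\label{sec:strategy}
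This subsection is motivation only. When $f$ contracts a subcurve, the points in a fiber of $\psi$ collide in $Y$. A logarithmic map to a blowup of $Y^k$ records the speed and direction of the collision.

The obstructions to deforming an equivariant map $F:\tC\to X$ lie in $H^1(\tC,F^\star\Theta_X)^\Gamma$. Vector fields coming from $G$ contribute nothing to this group, because $\tC/\Gamma$ is rational. For two points in a Hermitian symmetric space, they generate $\Theta_X$. Three points that collide along a line, however, have an invariant that $G$ cannot change, namely the ratio $(x_3-x_1)/(x_2-x_1)$.

On a component of $\tC$ where the ratio varies, we change it by deforming $\tC$. On a component where it is constant, the missing direction is a constant line bundle. This has no invariant $H^1$ if $\Gamma$ acts trivially on it, and we arrange that by blowing up the symmetric values of the ratio. Four colliding points on a line have two independent ratios, and the derivative of $F$ accounts for only one of them. This is why the method stops at $k=3$.

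\subsection{Nearly homogeneous pairs}
Let $X$ be a smooth projective variety with a simple normal crossings divisor $D$, and with commuting actions of $G$ and $\Gamma$ that preserve $D$. Let $\mathfrak g$ be the Lie algebra of $G$, and let $\sG\subset\Theta_X$ be the image of $\mathfrak g\otimes\sO_X$.

\begin{definition}\label{def:nh}
The pair $(X,D)$ is \textbf{nearly homogeneous} if there exist
\begin{enumerate}
\item a $\Gamma$-stable subvariety $Z\subset X$ that is empty or an intersection of components of $D$,
\item a smooth curve $P$ with a $\Gamma$-action, and a finite $\Gamma$-stable subset $\Sigma\subset P$ outside which the action is free, and
\item an equivariant morphism $\rho:Z\to P$ such that $\rho^{-1}(\Sigma)$ lies in the union of the components of $D$ that do not contain $Z$,
\end{enumerate}
for which the sequence
\begin{equation}\label{eq:nh}
0\to\sG\to\Theta_X\to\rho^\star\Theta_P\to0
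\end{equation}
is exact. Here $\Theta_P=T_P(-\Sigma)$, and the last term is regarded as a sheaf on $X$ supported on $Z$. The map to it restricts a logarithmic vector field to $Z$ and applies the logarithmic derivative of $\rho$.
\end{definition}

The case $Z=\varnothing$ is that of a log homogeneous pair in the sense of \cite{Brion}. The aim of this section is the following statement.

\begin{theorem}\label{thm:targets}
In cases {\rm(a)} and {\rm(b)}, every $\Gamma$-stable $G$-orbit $O\subset Y^k$ is equivariantly isomorphic to $X_O\smallsetminus D$ for a nearly homogeneous pair $(X_O,D)$, in such a way that the inclusion of $O$ extends to a morphism $X_O\to Y^k$.
\end{theorem}

\subsection{Spherical orbits}

\begin{proposition}\label{prop:spherical}
Theorem~\ref{thm:targets} holds, with $Z=\varnothing$, whenever $O$ is spherical.
\end{proposition}

\begin{proof}
We use the classification of toroidal embeddings of $O$ by fans in its valuation cone \cite{Knop}. Choose a projective toroidal embedding, and normalize the closure of the graph of its rational map to $Y^k$. The result is again toroidal. A regular projective subdivision of its fan gives a smooth projective toroidal embedding $X_O$ that maps to $Y^k$.

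Each weight space of a Borel subgroup in $\CC(O)$ has dimension at most one, so $\Gamma$ acts on it by scalars. Hence $\Gamma$ acts trivially on the valuation cone, and its action extends to $X_O$. A smooth complete toroidal variety is regular in the sense of \cite{BB}. Its boundary is therefore a simple normal crossings divisor, and $\mathfrak g$ generates its logarithmic tangent bundle; see \cite{BB} and \cite[Corollary~2.1.4]{Brion}.
\end{proof}

For the orbit of distinct pairs in $\PP^r$, we take $X_O$ to be the blowup of the diagonal of $\PP^r\times\PP^r$.

\subsection{Triples of points}
Let $P=\PP(\CC^3/\CC(1,1,1))$. A point of this line is a triple $(x_1,x_2,x_3)$ of numbers, not all equal, up to affine transformations. Let $\Sigma\subset P$ be the set of the eight points with nontrivial stabilizer in $S_3$. It contains the set $\Sigma_0$ of the three points at which two of the $x_i$ agree.

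\begin{construction}\label{con:triples}
For $j\in\{2,3\}$, define $X_j$ from $(\PP^{j-1})^3$ in three steps.
\begin{enumerate}
\item Blow up the small diagonal. The exceptional divisor is $E=\PP(T_{\PP^{j-1}}\otimes\CC^3/\CC(1,1,1))$. Let $Z=\PP(T_{\PP^{j-1}})\times P\subset E$ be the locus of tensors of rank one, and let $\rho:Z\to P$ be the projection.
\item Blow up the proper transforms of the three large diagonals $\Delta_{12},\Delta_{13},\Delta_{23}$, and replace $Z$ by its proper transform. When $j=2$ this changes nothing.
\item Blow up $\rho^{-1}(\Sigma\smallsetminus\Sigma_0)\subset Z$, and again replace $Z$ by its proper transform.
\end{enumerate}
All centers are stable under $\GL_j\times S_3$. Let $D\subset X_j$ be the complement of the open $\GL_j$-orbit.
\end{construction}

One local calculation governs the last two steps. Suppose that $u_1,\dots,u_c,z,w_1,\dots,w_e$ are local coordinates on a smooth $G$-variety with boundary. For $0\le b\le c$, say that the chart has \textbf{type $b$} if $\sG$ is generated by
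\[
\partial_{w_1},\dots,\partial_{w_e},\qquad u_i\partial_{u_i}\ \ (1\le i\le c),\qquad u_i\partial_z\ \ (i\le b),\qquad u_iz\partial_z\ \ (i>b),
\]
and the boundary is $u_1\cdots u_c=0$ when $b>0$ and $u_1\cdots u_cz=0$ when $b=0$.

\begin{lemma}\label{lem:blowup}
In a chart of type $b>0$, blow up $\{z=u_1=\dots=u_b=0\}$ and take the preimage of the boundary. The chart of the blowup on which $z$ generates the exceptional ideal has type $0$. On the other charts, $\sG$ is the whole logarithmic tangent bundle.
\end{lemma}

\begin{proof}
On the first chart, write $u_i=zu_i'$ for $i\le b$. For these $i$, the field $u_i\partial_{u_i}$ becomes $u_i'\partial_{u_i'}$. The field $z\partial_z$ becomes $z\partial_z-\sum_{i\le b}u_i'\partial_{u_i'}$, and $u_i\partial_z$ is $u_i'$ times this field. So the chart has type $0$.

On the $u_1$-chart, write $z=u_1z'$ and $u_i=u_1u_i'$ for $2\le i\le b$. Then $u_1\partial_z$ becomes $\partial_{z'}$, and $u_i\partial_{u_i}$ becomes $u_i'\partial_{u_i'}$ for $2\le i\le b$. Modulo these fields, $u_1\partial_{u_1}$ is unchanged. Since $z'=0$ is not part of the boundary, we obtain all logarithmic vector fields. The remaining charts are symmetric to this one.
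\end{proof}

\begin{proposition}\label{prop:triples}
The pair $(X_j,D)$ is nearly homogeneous under $\GL_j$ and $S_3$, with the data $Z,P,\Sigma,\rho$ above.
\end{proposition}

\begin{proof}
\emph{The plane.} Let $j=3$ and perform step (1). The result is covered by the translates under $\GL_3\times S_3$ of the affine chart with coordinates $a_1,a_2,m,s,t,z$ in which the three points are
\begin{equation}\label{eq:chart}
p_1=(a_1,a_2),\qquad p_2=p_1+s\,(1,m),\qquad p_3=p_1+s\,(z,mz+t).
\end{equation}
The divisor $E$ is $s=0$, and the proper transform of the divisor of collinear triples is $t=0$. These two form the boundary, and their intersection is $Z$. The map $\rho$ sends a point of $Z$ to the triple $(0,1,z)$. The proper transforms of $\Delta_{13}$ and $\Delta_{23}$ are $\{t=z=0\}$ and $\{t=z-1=0\}$, and that of $\Delta_{12}$ misses the chart.

The group $U$ of transformations $(x,y)\mapsto(x+a_1,y+mx+a_2)$ identifies the chart with the product of $U$ and the slice $a_1=a_2=m=0$. The sheaf $\sG$ is $U$-invariant and contains all vector fields along $U$. It is therefore determined by the fields that $\mathfrak g$ induces along the slice, where the points are $(0,0)$, $(s,0)$, and $(sz,st)$. Put $\epsilon=x\partial_x+y\partial_y$. The following five projective vector fields span a complement to the Lie algebra of $U$. They are tangent to the slice, and induce the fields shown:
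\begin{gather*}
\epsilon\mapsto s\partial_s,\qquad y\partial_y\mapsto t\partial_t,\qquad y\partial_x\mapsto t\partial_z,\\
x\epsilon\mapsto s^2\partial_s+s(z-1)t\partial_t+sz(z-1)\partial_z,\qquad y\epsilon\mapsto st^2\partial_t+stz\partial_z.
\end{gather*}
Thus $\sG$ is generated by
\[
\partial_{a_1},\quad\partial_{a_2},\quad\partial_m,\quad s\partial_s,\quad t\partial_t,\quad t\partial_z,\quad sz(z-1)\partial_z.
\]
Take $c=2$ and $(u_1,u_2)=(t,s)$. The open set $z\neq1$ has type $1$. So does the open set $z\ne0$, with $z-1$ in place of $z$. On each of them, step (2) is the blowup of Lemma~\ref{lem:blowup}. The open set $z\neq0,1$ has type $2$ with respect to $z-z_0$, for any constant $z_0$. Near each of its centers, step (3) is therefore also the blowup of Lemma~\ref{lem:blowup}.

\emph{The line.} Let $j=2$. After step (1) we use the chart $p_1=a$, $p_2=a+s$, $p_3=a+sz$, with boundary $sz(z-1)=0$. The fields $\partial_x$, $x\partial_x$, $x^2\partial_x$ generate the same sheaf as $\partial_a$, $s\partial_s$, $sz(z-1)\partial_z$. Take $c=1$ and $u_1=s$. The chart has type $0$ near $z=0$ and near $z=1$, and type $1$ elsewhere. Again step (3) is the blowup of Lemma~\ref{lem:blowup}.

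\emph{Conclusion.} In both cases $X_j$ is smooth and $D$ has simple normal crossings. Away from $Z$ we have $\sG=\Theta_{X_j}$. Near a point of $Z$ we have $Z=\{u_1=\dots=u_c=0\}$, and $z|_Z$ is the pullback of a local coordinate on $P$. The chart has type $c$ if the point lies over $P\smallsetminus\Sigma$, and type $0$ if it lies over $\Sigma$. In these two situations $\Theta_{X_j}/\sG$ is the free $\sO_Z$-module on $\partial_z$ and on $z\partial_z$, respectively. The logarithmic derivative of $\rho$ kills $\sG$ and carries this generator to a generator of $\rho^\star\Theta_P$. Hence \eqref{eq:nh} is exact.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:targets}}
If $Y$ is Hermitian symmetric, then $Y\times Y$ is a spherical $G$-variety \cite{Littelmann}. All of its orbits are then spherical, and Proposition~\ref{prop:spherical} applies.

Let $k=3$ and $Y=\PP(V)$. A $\Gamma$-stable orbit consists of the triples of equal points, of distinct collinear points, or of independent points. For the first take $X_O=Y$. For the others, let $j=2$ or $3$ respectively, and let $\mathscr S$ be the tautological bundle on $\Gr(j,V)$. Define $X_O$ by performing Construction~\ref{con:triples} in the fibers of $\PP(\mathscr S)\to\Gr(j,V)$. The maps $\rho$ glue, because $\GL_j$ acts trivially on $P$. Over a big cell of the Grassmannian, $X_O$ is the product of $X_j$ with a unipotent subgroup of $\GL(V)$. The stabilizer of a fiber acts on that fiber through a surjection onto $\GL_j$. So \eqref{eq:nh} is exact by Proposition~\ref{prop:triples}.

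Finally, let $Y$ be the flag threefold. The orbits in $Y\times Y$ are indexed by the Weyl group, and the $S_2$-stable ones correspond to the elements of order at most two. Three of them are spherical: the diagonal, and the spaces of distinct pairs in $\PP^2$ and in its dual. The fourth is the open orbit. It is the space of triangles $(p_1,p_2,p_3)$, embedded by the flags $(p_1,\overline{p_1p_3})$ and $(p_2,\overline{p_2p_3})$, and $S_2$ acts by exchanging $p_1$ and $p_2$. Formula \eqref{eq:chart} shows that the lines $\overline{p_ip_3}$ are everywhere defined after step (2), so $X_3$ maps to $Y\times Y$. Definition~\ref{def:nh} is preserved on passing to a subgroup of $S_3$, so we may take $X_O=X_3$. \qed

\section{The stable map spaces}\label{sec:maps}

In this section $(X,D)$ is a nearly homogeneous pair.

\subsection{Equivariant logarithmic maps}

\begin{definition}\label{def:E}
An object of $\cE_n(X)$ over a logarithmic scheme $S$ consists of
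\begin{enumerate}
\item a stable logarithmic map $F:\tC\to X$ over $S$, with unordered markings;
\item an action of $\Gamma$ on the logarithmic curve $\tC$ over $S$, such that $F$ is equivariant and $H^1(\tC_s,\sO)^\Gamma=0$ for every geometric point $s$ of $S$;
\item $n$ disjoint $\Gamma_1$-orbits $x_1,\dots,x_n$ of markings.
\end{enumerate}
We set $\VZ_n(X)=\cE_n(X)^{\rm al}$.
\end{definition}

The vanishing in (2) says that $\tC_s/\Gamma$ has arithmetic genus $0$. Thus $\VZ_n(X_O)$ is the moduli problem of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:proper}
The stack $\cE_n(X)$ is represented by a logarithmic Deligne--Mumford stack that is finite over $\cM(X)$. In particular, its connected components are proper.
\end{proposition}

\begin{proof}
Fix a stable logarithmic map $F$ over $S$. For $\gamma\in\Gamma$, the automorphisms $a_\gamma$ of $\tC$ with $F\circ a_\gamma=\gamma\circ F$ are the isomorphisms from $\gamma\circ F$ to $F$ in $\cM(X)$. They are represented by a logarithmic base change of the diagonal of $\cM(X)$. This is finite over $S$, because the diagonal is finite and a fine and saturated fiber product is finite over the ordinary one. The equations $a_\gamma a_{\gamma'}=a_{\gamma\gamma'}$ are imposed by further fiber products of the same kind. So the actions for which $F$ is equivariant are represented by a logarithmic scheme finite over $S$.

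The groups $H^1(\tC_s,\sO)$ form a vector bundle with $\Gamma$-action, so the vanishing in (2) is open and closed. The choice in (3) is a finite \'etale cover. The last assertion follows from Theorem~\ref{thm:GS}.
\end{proof}

\subsection{Obstruction theory {\it \&} smoothness}
The group $H^1(\tC,F^\star\Theta_X)^\Gamma$ need not vanish. We show that all of it is accounted for by deformations of $\tC$.

\begin{lemma}\label{lem:vanishing}
For any object of $\cE_n(X)$ over a logarithmic point with underlying scheme $\Spec\CC$, the map
\[
dF:H^1(\tC,\Theta_{\tC})^\Gamma\to H^1(\tC,F^\star\Theta_X)^\Gamma
\]
is surjective.
\end{lemma}

\begin{proof}
If $W\subset\tC$ is a $\Gamma$-stable union of components, then $H^1(W,\sO_W)^\Gamma$ is a quotient of $H^1(\tC,\sO)^\Gamma=0$. By Serre duality,
\begin{equation}\label{eq:noforms}
H^0(W,\omega_W)^\Gamma=0.
\end{equation}
Again by Serre duality, we must show that an equivariant homomorphism
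\[
\alpha:F^\star\Theta_X\to\omega_{\tC}
\]
with $\alpha\circ dF=0$ is zero.

The vector field defined by an element of $\mathfrak g$ is $\Gamma$-invariant. Its image under $\alpha$ is an invariant section of $\omega_{\tC}$, which vanishes by \eqref{eq:noforms}. Hence $\alpha$ factors through $F^\star(\Theta_X/\sG)$. A homomorphism of vector bundles on a component is zero if it is zero at the generic point. So $\alpha$ vanishes on every component that is not mapped into $Z$.

On a component mapped into $Z$, the sequence \eqref{eq:nh} identifies $F^\star(\Theta_X/\sG)$ with $(\rho F)^\star\Theta_P$. Suppose that $\rho F$ is nonconstant on this component. At its generic point, the composite
\[
\Theta_{\tC}\xrightarrow{dF}F^\star\Theta_X\to(\rho F)^\star\Theta_P
\]
is the ordinary derivative of $\rho F$, which is an isomorphism since the characteristic is zero. As $\alpha\circ dF=0$, we conclude that $\alpha$ vanishes on this component too.

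Let $W$ be the union of the remaining components. It is $\Gamma$-stable. The sections of $\omega_{\tC}$ that vanish on all other components form the subsheaf $\omega_W$, so $\alpha$ is induced by an equivariant homomorphism
\[
(\rho F|_W)^\star\Theta_P\to\omega_W.
\]
The map $\rho F|_W$ factors through a finite, reduced, $\Gamma$-stable subset $\Pi\subset P$. The stabilizer of each point of $\Pi$ acts trivially on the fiber of $\Theta_P$. Indeed, outside $\Sigma$ the stabilizer is trivial, and at a point of $\Sigma$ the fiber has the canonical generator $z\partial_z$. Therefore $\Theta_P|_\Pi$ has a $\Gamma$-invariant trivialization. It turns $\alpha$ into an invariant section of $\omega_W$, which is zero by \eqref{eq:noforms}.
\end{proof}

\begin{theorem}\label{thm:smooth}
The stack $\cE_n(X)$ is logarithmically smooth. The stack $\VZ_n(X)$ is a smooth Deligne--Mumford stack with normal crossings boundary and proper connected components.
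\end{theorem}

\begin{proof}
The second statement follows from the first by Propositions~\ref{prop:aligned} and~\ref{prop:proper}. For the first, it suffices to lift objects along a strict closed immersion $S\subset S'$ of logarithmic schemes whose underlying schemes are spectra of Artinian local $\CC$-algebras, with ideal isomorphic to $\CC$; see \cite[Theorem~4.6]{Olsson}. Let $F:\tC\to X$ be an object over $S$, with closed fiber $F_0:\tC_0\to X$. We use Kato's deformation theory \cite[Propositions~3.9 and~3.14]{Kato}. Since $\Gamma$ is finite and the characteristic is zero, equivariant cohomology is the invariant part of ordinary cohomology.

The logarithmically smooth liftings of $\tC$ to $S'$ form a $\Gamma$-equivariant gerbe on $\tC_0$, banded by $\Theta_{\tC_0}$. As $H^2$ vanishes on a curve, equivariant liftings exist, and their isomorphism classes form a torsor under $H^1(\tC_0,\Theta_{\tC_0})^\Gamma$.

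Fix one such lifting. Because $X$ is logarithmically smooth, the local extensions of $F$ form an equivariant torsor under $F_0^\star\Theta_X$. Let $o\in H^1(\tC_0,F_0^\star\Theta_X)^\Gamma$ be its class. Changing the lifting by $\xi$ changes $o$ by $dF_0(\xi)$, up to sign. By Lemma~\ref{lem:vanishing} we may therefore choose the lifting so that $o=0$. The global extensions of $F$ then form a nonempty affine space on which $\Gamma$ acts, and averaging gives an equivariant extension. The orbits $x_i$ lift uniquely, and the other conditions in Definition~\ref{def:E} concern only the closed fiber.
\end{proof}

\subsection{The map to the Kontsevich space}\label{sec:tokontsevich}
Let $X=X_O$, and take a family in $\VZ_n(X)$. In characteristic zero, the quotient $C=\tC/\Gamma_1$ is flat over the base and commutes with base change. The quotient of a node by a finite group is a node or a smooth point, and the quotient of a smooth point of a curve is smooth. So $C$ is a family of connected nodal curves, and the $x_i$ define disjoint sections of its smooth locus. The first coordinate of $\tC\to X\to Y^k$ descends to a map $f:C\to Y$.

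The genus $g$ of $C$ and the class $\beta$ of $f$ are constant on each connected component $\cV$ of $\VZ_n(X)$. When $2g-2+n>0$, stabilization \cite{BM} gives a morphism
\begin{equation}\label{eq:forget}
\cV\to\Mbar_{g,n}(Y,\beta).
\end{equation}
It is proper because $\cV$ is proper. It is $G$-equivariant, where $G$ acts by composition with $F$.

\begin{remark}
For double covers, Gorenstein curves reappear in the role they have in \cite{RSW,BC}. Let $X$ be the blowup of the diagonal of $\PP^r\times\PP^r$. It is the universal subscheme over $X/\Gamma=\operatorname{Hilb}^2\PP^r$. Put $T=C/\Gamma$ and $\overline C=T\times_{X/\Gamma}X$. Then $\overline C$ is a flat double cover of $T$, so its fibers are Gorenstein, and $f$ factors through a map $\overline f:\overline C\to\PP^r$. For $m\geq1$, the direct image of $\overline f^\star\sO(m)$ on $T$ is globally generated, because $\sO(m)$ is very ample. Since $T$ has genus $0$, we get $H^1(\overline C_s,\overline f^\star\sO(m))=0$ on every fiber. On a component $\cV$ whose general member embeds every fiber of $C\to T$, we have $\overline C=C$ generically, so $\overline C$ has arithmetic genus $g$ throughout.
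\end{remark}

\section{Comparison with the Kontsevich space}\label{sec:comparison}

\subsection{Birationality}
Let $M$ be an irreducible component of $\cH(Y,\beta)$. Over $M$ we have the family $\Phi:\tC\to Y^k$ of Section~\ref{sec:hurwitz}. Its total space is integral, so its generic point maps into one of the finitely many $G$-orbits. This orbit $O$ is $\Gamma$-stable, since $\Phi$ is equivariant. Put $X=X_O$.

\begin{proposition}\label{prop:birational}
Let $M'\subset M$ be a smooth dense open substack over which $\Phi$ lifts to a morphism $F:\tC\to X$. Assume that the union of $F^{-1}(D)$ and the preimage of $B$, with its reduced structure, is \'etale over $M'$. Then there is a connected component $\cV$ of $\VZ_n(X)$ whose interior has a forgetful morphism $\pi:\cV^\circ\to M$ that is an isomorphism over $M'$.
\end{proposition}

\begin{proof}
Mark $\tC$ along the \'etale divisor in the statement. Then $F$ is an equivariant logarithmic map over $M'$, with trivial logarithmic structure on the base. It is stable because $|B|\ge3$. This gives a morphism $\iota$ from $M'$ to the interior of $\VZ_n(X)$. Let $\cV$ be the connected component containing its image. By Theorem~\ref{thm:smooth}, $\cV^\circ$ is smooth and irreducible.

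Over $\cV^\circ$ the curves are smooth, and the fixed loci of the elements of $\Gamma$ are smooth over the base. So the following are constant on $\cV^\circ$: the faithfulness of the action, its ramification type, and the stabilizers and contact orders of the markings. Comparing with a point of $\iota(M')$ gives two conclusions. First, $\tC/\Gamma_1\to\tC/\Gamma$ is a family in $\cH$, which defines $\pi:\cV^\circ\to\cH(Y,\beta)$. Second, at every point of $\cV^\circ$ the set of markings is exactly the union of $F^{-1}(D)$ and the preimage of $B$.

At such a point $F$ is the unique lift of $\Phi$, because the generic point of $\tC$ maps to $O$. Hence $\pi$ is fully faithful on geometric points, and in particular it is representable. The composite $\pi\iota$ is the inclusion of $M'$. The image of $\pi$ is irreducible and contains $M'$, so $\pi$ factors through $M$. Now $\iota:M'\to\pi^{-1}(M')$ is a section of a separated representable morphism, so it is a closed immersion. It is surjective and its target is reduced, so it is an isomorphism.
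\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first part follows from Theorems~\ref{thm:targets} and~\ref{thm:smooth}. For the second, we find an open substack $M'$ as in Proposition~\ref{prop:birational}. Over the smooth locus of $M$, the rational map $\tC\dashrightarrow X$ is defined in codimension one, since $X$ is proper. Its indeterminacy locus therefore does not dominate $M$. After shrinking $M$ it is a morphism, and after shrinking again the \'etaleness hypothesis holds by generic smoothness. Let $\VZ(M)$ be the resulting component $\cV$. The required extension is \eqref{eq:forget}.
\end{proof}

\subsection{Low genus}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $\cH$ parametrize double covers of genus $2$ with all markings unramified. It is the open substack of $\cM_{2,n}$ on which no marking is a Weierstrass point and no two markings are conjugate. The markings of any map can be moved into this position, so $\cH(Y,\beta)$ is dense in $\cM_{2,n}(Y,\beta)$. Now apply Theorem~\ref{thm:A}.

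(2) For $d>2g-2$, the stack $\cM_{g,n}(\PP^r,d)$ is a nonempty open substack of a projective bundle over the universal Picard variety. It is therefore smooth and dominant over $\cM_{g,n}$. By Theorem~\ref{thm:A} it suffices to find a trigonal Hurwitz stack $\cH$ of the stated degree over $\cM_{g,n}$. We then take the union of the $\VZ(M)$ over the components $M$ of $\cH(\PP^r,d)$ that dominate $\cM_{g,n}(\PP^r,d)$.

For $g=4$, take simply branched covers with unramified markings. A general curve of genus $4$ has exactly two trigonal pencils. Both are simply branched, because covers with a total ramification point depend on only $8$ moduli. The degree is $2$.

A general curve of genus $3$ is a plane quartic, and its trigonal pencils are the projections from its points $p$. If $n\ge1$, take simply branched covers for which $x_1$ is a ramification point and the other markings are unramified. Then $p$ must be one of the two residual points on the tangent line at $x_1$. For general $x_1$ these points lie on no flex line, so both projections are simply branched. The degree is $2$.

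If $g=3$ and $n=0$, take covers with exactly one total ramification point. Total ramification points of projections correspond to the $24$ flexes of a general quartic. No projection of a general quartic has two of them, since such covers depend on only $5$ moduli. The degree is $24$.

All of these covers have a simple branch point, so their monodromy group is $S_3$.
\end{proof}

\subsection{Complete linear series}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $N=d-g$, and let $M'\subset\cH(\PP^N,d)$ be the smooth open substack of nondegenerate maps. These maps are given by complete linear series. Since $d-k\ge2g-1$, they are embeddings, and every subscheme of $C$ of length $k$ spans a $\PP^{k-1}$. Let $O\subset(\PP^N)^k$ be the orbit of independent tuples, and let $X=X_O$.

\emph{Step 1: nondegenerate maps.} We check the hypotheses of Proposition~\ref{prop:birational} on all of $M'$. Near a fixed point of the transposition $(i\,j)$, the $i$th and $j$th maps $\tC\to C$ are $w\mapsto w$ and $w\mapsto-w$ in suitable local coordinates. As $f$ is an embedding, the scheme $\Phi^{-1}(\Delta_{ij})$ is the fixed divisor of $(i\,j)$, which is Cartier. For $k=2$ this lifts $\Phi$ to $X$.

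For $k=3$, the spans of the fibers of $\psi$ define a map $T\to\Gr(3,N+1)$. This lifts $\Phi$ to the triple fiber product of $\PP(\mathscr S)$. The lift misses the small diagonal, because $\psi$ is simply branched. Only step (2) of Construction~\ref{con:triples} is then relevant, so $\Phi$ lifts to $X$.

In both cases $F^{-1}(D)$ is supported on the ramification locus of $\tC\to T$. Apply Proposition~\ref{prop:birational} to each connected component of $M'$, and let $\cV$ be the union of the resulting components of $\VZ_n(X)$. The nondegenerate locus of $\cV^\circ$ is then exactly $M'$.

\emph{Step 2: projections.} Let
\[
\mathcal U\subset\Mbar_{g,n}(\PP^N,d)\times\PP\Hom(\CC^{N+1},\CC^{r+1})
\]
be the open substack of pairs $(h,A)$ such that $h$ is nondegenerate and its image misses $\PP(\ker A)$. The composite $f=A\circ h$ contracts the same components as $h$, so it is a stable map of degree $d$. We claim that the induced morphism
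\begin{equation}\label{eq:projection}
[\mathcal U/\PGL_{N+1}]\to\Mbar_{g,n}(\PP^r,d)
\end{equation}
is representable and proper.

Let $f$ be a stable map on a family $p:C\to S$, and let $L=f^\star\sO(1)$. A lift of $f$ along \eqref{eq:projection} is a vector bundle $\mathscr W$ of rank $N+1$ on $S$ with a map $\mathscr W\to p_\star L$, such that $\mathscr W_s\to H^0(C_s,L_s)$ is injective for all $s$ and the $r+1$ sections defining $f$ lie in $\mathscr W$. Indeed, $\mathscr W$ is the linear series of $h$, and the position of these sections in $\mathscr W$ gives $A$. Locally on $S$, represent $Rp_\star L$ by a complex of vector bundles $K^0\to K^1$. Then $\mathscr W$ is a subbundle of $K^0$ that maps to zero in $K^1$ and contains $r+1$ given sections. These are closed conditions in a Grassmann bundle, which proves the claim.

\emph{Step 3: the compactification.} Let $\mathcal U_{\cV}$ be the preimage of $\mathcal U$ in $\cV\times\PP\Hom(\CC^{N+1},\CC^{r+1})$, and consider
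\[
[\mathcal U_{\cV}/\PGL_{N+1}].
\]
This stack is smooth with normal crossings boundary, because $\cV$ is. Its map to $[\mathcal U/\PGL_{N+1}]$ is proper and of Deligne--Mumford type, since it is locally a base change of \eqref{eq:forget}. By Step 2 it is a proper Deligne--Mumford stack mapping to $\Mbar_{g,n}(\PP^r,d)$. By Step 1 its interior parametrizes an object of $\cH(\PP^r,d)$ together with a bundle $\mathscr W$ as above. On a family of smooth curves, $p_\star L$ is locally free of rank $N+1$ and commutes with base change, so $\mathscr W=p_\star L$. The interior is therefore $\cH(\PP^r,d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

\bibitem{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

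\bibitem{ArbCor} E.~Arbarello and M.~Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981).

\bibitem{BC} L.~Battistella and F.~Carocci, \emph{A smooth compactification of the space of genus two curves in projective space: via logarithmic geometry and Gorenstein curves}, Geom. Topol. 27 (2023).

\bibitem{BM} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. 85 (1996).

\bibitem{BB} F.~Bien and M.~Brion, \emph{Automorphisms and local rigidity of regular varieties}, Compositio Math. 104 (1996).

\bibitem{BCS} L.~Borisov, L.~Chen, and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. 18 (2005).

\bibitem{Brion} M.~Brion, \emph{Log homogeneous varieties}, arXiv:math/0609669.

\bibitem{CZ} Q.~Chen and Y.~Zhu, \emph{On the irreducibility of the space of genus zero stable log maps to wonderful compactifications}, arXiv:1408.6105.

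\bibitem{CMMP} A.~Cobos Rabano, E.~Mann, C.~Manolache, and R.~Picciotto, \emph{Higher genus reduced Gromov--Witten invariants via desingularizations of sheaves}, arXiv:2310.06727.

\bibitem{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem{Graber} T.~Graber, \emph{Enumerative geometry of hyperelliptic plane curves}, J. Algebraic Geom. 10 (2001).

\bibitem{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem{HL} Y.~Hu and J.~Li, \emph{Genus-one stable maps, local equations, and Vakil--Zinger's desingularization}, Math. Ann. 348 (2010).

\bibitem{HLN} Y.~Hu, J.~Li, and J.~Niu, \emph{Genus two stable maps, local equations and modular resolutions}, arXiv:1201.2427.

\bibitem{HN} Y.~Hu and J.~Niu, \emph{A theory of stacks with twisted fields and resolution of moduli of genus two stable maps}, arXiv:2005.03384.

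\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.

\bibitem{Kim} B.~Kim, \emph{Logarithmic stable maps}, arXiv:0807.3611.

\bibitem{Knop} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, in Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991.

\bibitem{Littelmann} P.~Littelmann, \emph{On spherical double cones}, J. Algebra 166 (1994).

\bibitem{Olsson} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem{RSW} D.~Ranganathan, K.~Santos-Parker, and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, I}, Geom. Topol. 23 (2019); arXiv:1708.02359.

\bibitem{VZ} R.~Vakil and A.~Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\PP^n$}, Geom. Topol. 12 (2008).

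\bibitem{Wise} J.~Wise, \emph{The genus zero Gromov--Witten invariants of $[\mathrm{Sym}^2\PP^2]$}, arXiv:math/0702219.

\bibitem{Zheng} W.~Zheng, \emph{Moduli of elliptic curves in products of projective spaces}, arXiv:2112.02552.

\end{thebibliography}

\end{document}
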